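\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ehalf}{\mathcal{E}^{1/2}}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\begin{center}
{\bf\Large A short solution of the inverse problem\\[3pt] for the spectral asymmetry function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\
Brown, Schmidt, Shipman and Wood determined which entire functions are asymmetry functions of real square-integrable potentials on $[0,1]$, and showed that each occurs exactly once in every Dirichlet isospectral set. We give a short proof. It needs neither de\,Branges spaces nor an interpolation theorem, and it assumes no result of inverse spectral theory. The tools are the Paley--Wiener theorem, Liouville's theorem, one explicit transformation of the potential, and a weak limit.
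}}

\vspace{3ex}
\noindent{\bf Key words:} Schr\"odinger operator; asymmetry function; isospectral set; double commutation; entire function

\vspace{2ex}
\noindent{\bf MSC:} 34A55, 34L05, 34B24

\vspace{3ex}
\hrule

\section{Introduction}

Let $q$ be a real square-integrable function on $[0,1]$. Denote by $c(x,\lambda;q)$ and $s(x,\lambda;q)$ the solutions of $-y''+qy=\lambda y$ with initial values
\[
  c(0)=s'(0)=1,\qquad c'(0)=s(0)=0,
\]
primes being $x$-derivatives. The \emph{asymmetry function} of $q$ is
\[
  a(\lambda;q)\;:=\;\tfrac12\big(c(1,\lambda;q)-s'(1,\lambda;q)\big).
\]
It changes sign when $q$ is replaced by its reflection $\tilde q(x)=q(1-x)$. The potentials that share one asymmetry function form an \emph{asymmetry class}.

These classes were introduced by Shipman~\cite{Shipman} in the study of bilayer quantum graphs, where they decide when two Dirichlet-to-Neumann matrices commute. The function $a$ is older; it occurs in the work of Marchenko and Ostrovskii~\cite{MO} on Hill's operator.

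Our purpose is to give a simpler proof of the main theorem of Brown, Schmidt, Shipman and Wood~\cite[Theorem~8]{BSSW}, which is Theorem~\ref{thm:main} in section~\ref{sec:bijection} below. It says that the asymmetry functions fill the space $\Ehalf$ defined below, and that every asymmetry class is parametrized by the Dirichlet spectrum.

The proof in~\cite{BSSW} has two substantial parts. One is an interpolation theorem for $\Ehalf$ at the Dirichlet eigenvalues, obtained from a de\,Branges space and an expansion of the resolvent kernel. The other is quoted: it is the parametrization of isospectral sets by P\"oschel and Trubowitz~\cite[Ch.\,3,\,4]{PT}, built on analytic manifolds and flows on them. We dispense with the first. No interpolating function has to be constructed, since a potential with the right spectral data supplies one, namely its own asymmetry function. What we need of the second is proved directly: the values of $a$ at the eigenvalues are corrected one at a time, and an exact formula for the change in $\int q^2$ permits a weak limit.

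The individual devices are classical. Matching a characteristic function at the Dirichlet eigenvalues and then applying Liouville's theorem is done, for example, by Makin~\cite[proof of Theorem~2]{Makin}, who treats other combinations of $c$ and $s'$ through the Gelfand--Levitan equation. The uniqueness statement, Lemma~\ref{lemma:unique}, is known~\cite{PT,Shipman}, and its proof here adapts an argument of Bennewitz~\cite{Bennewitz}. The transformation in Lemma~\ref{lemma:step} is double commutation; see~\cite{GT}. Moving one spectral coordinate at a time, the formula for the norm, and the use of weak continuity all go back to~\cite{PT}. We verify the norm formula by exhibiting an antiderivative, so that no flows are required. Chelkak~\cite{Chelkak} reaches the parametrization in~\cite{PT} by another route, through a fixed point theorem.

\smallskip
We write $\|\cdot\|$ for the $L^2$ norm on $[0,1]$, take $L^2[0,1]$ to consist of real functions, and omit the argument $q$ where no confusion can arise. Two further spaces are needed:
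\begin{align*}
  \ell^2_1 &= \Big\{\beta:\NN\to\RR \;\Big|\; \sum_{n=1}^\infty n^2\beta_n^2<\infty\Big\},\\
  \Ehalf &= \Big\{\phi \text{ entire, of order $\le 1/2$ and type $\le 1$} \;\Big|\; \phi(\RR)\subset\RR,\ \int_0^\infty|\phi(\lambda)|^2\lambda^{1/2}\,d\lambda<\infty\Big\}.
\end{align*}
The growth condition means that $\phi(\lambda)=O\big(e^{(1+\varepsilon)|\lambda|^{1/2}}\big)$ for every $\varepsilon>0$. Substituting $\lambda=z^2$ shows that an entire function $\phi$, real on $\RR$, belongs to $\Ehalf$ exactly when $z\phi(z^2)$ has exponential type at most~$1$ and is square-integrable on~$\RR$.

\section{Elementary properties of the asymmetry function}

We use the following textbook facts about the direct problem~\cite[Ch.\,1,\,2]{PT}. The functions $c$, $s$, $s'$ are entire in $\lambda$ and real for real $\lambda$. For $|z|\ge1$, uniformly in $x\in[0,1]$,
\begin{equation}\label{basic}
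  |c(x,z^2)-\cos zx|+|z\,s(x,z^2)-\sin zx|+|s'(x,z^2)-\cos zx| \;=\; O\big(e^{|\Imag z|x}/|z|\big).
\end{equation}
The zeros of $S(\lambda;q):=s(1,\lambda;q)$ are real and simple. They form the \emph{Dirichlet spectral sequence} $\mu_1<\mu_2<\cdots$ of $q$, and $\mu_n=n^2\pi^2+O(1)$. The eigenfunctions $u_n=s(\cdot,\mu_n)$ are mutually orthogonal, and the numbers $\rho_n=u_n'(1)$ satisfy
\begin{equation}\label{norming}
  (-1)^n\rho_n>0,\qquad \|u_n\|^2=\rho_n\,\dot S(\mu_n),
\end{equation}
where $\dot S=dS/d\lambda$.

Two consequences are immediate. First, \eqref{basic} gives $\rho_n=O(1)$ and $\mu_n\|u_n\|^2\to\frac12$, so that
\begin{equation}\label{weights}
  1/|\dot S(\mu_n)|=O(n^2).
\end{equation}
Second, the Wronskian identity $cs'-c's=1$ gives $c(1,\mu_n)=1/\rho_n$, so that
\begin{equation}\label{alpha}
  \alpha_n(q)\;:=\;a(\mu_n;q)\;=\;\tfrac12\big(\rho_n^{-1}-\rho_n\big).
\end{equation}
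The map $\rho\mapsto\frac12(\rho^{-1}-\rho)$ is a bijection from each of $(0,\infty)$ and $(-\infty,0)$ onto $\RR$. Since the sign of $\rho_n$ is fixed, $\alpha_n$ and $\rho_n$ determine each other.

\begin{proposition}\label{prop:a}
For every $q\in L^2[0,1]$, the function $a(\cdot\,;q)$ belongs to $\Ehalf$.
\end{proposition}

\begin{proof}
The function is entire and real on $\RR$. Variation of constants gives
\[
  c(1,z^2)=\cos z+\int_0^1\frac{\sin z(1-x)}{z}\,q\,c\,dx,\qquad
  s'(1,z^2)=\cos z+\int_0^1\cos z(1-x)\,q\,s\,dx .
\]
Subtracting and inserting \eqref{basic}, we find for $|z|\ge1$ that
\[
  2z\,a(z^2)=\int_0^1 q(x)\sin z(1-2x)\,dx+O\big(e^{|\Imag z|}/|z|\big).
\]
The right side is $O(e^{|\Imag z|})$. It is square-integrable for real $|z|\ge1$ by Plancherel's theorem.
\end{proof}

\section{A sampling lemma}

In~\cite[\S3]{BSSW}, a method of McKean and Trubowitz is used to prove that evaluation at a Dirichlet spectrum is an isomorphism of $\Ehalf$ onto $\ell^2_1$. We need only that it is an injection into $\ell^2_1$.

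The Paley--Wiener theorem~\cite[Theorem~6.8.1]{Boas} states that an entire function of exponential type at most $1$ that is square-integrable on $\RR$ has the form $\int_{-1}^1g(x)e^{izx}dx$ with $g$ square-integrable. For $\phi\in\Ehalf$ the function $z\phi(z^2)$ is also odd, and so
\begin{equation}\label{PW}
  f(z)\;:=\;z\phi(z^2)\;=\;\int_0^1h(x)\sin zx\,dx\qquad\text{with }\|h\|<\infty .
\end{equation}

\begin{lemma}\label{lemma:sampling}
Let $(\mu_n)$ be the Dirichlet spectral sequence of a potential in $L^2[0,1]$, and let $\phi\in\Ehalf$. Then $(\phi(\mu_n))\in\ell^2_1$. If $\phi(\mu_n)=0$ for all $n$, then $\phi\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{PW}, $df/dz$ is bounded on $\RR$, and $(f(n\pi))$ is square-summable by Bessel's inequality. For large $n$ we have $\sqrt{\mu_n}=n\pi+O(1/n)$, hence $\sqrt{\mu_n}\,\phi(\mu_n)=f(n\pi)+O(1/n)$. This proves the first claim.

If $\phi$ vanishes at every $\mu_n$, then $\phi/S$ is entire. On the circles $|z|=(k+\frac12)\pi$, $k\in\NN$, one has $|\sin z|\ge\delta e^{|\Imag z|}$ with an absolute constant $\delta>0$. For large $k$, \eqref{basic} and \eqref{PW} therefore give, on these circles,
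\[
  |zS(z^2)|\ge\tfrac12\delta\, e^{|\Imag z|},\qquad |z\phi(z^2)|\le\|h\|\,e^{|\Imag z|}.
\]
By the maximum principle and Liouville's theorem, $\phi/S$ is a constant $C$. Then $f(z)=C\sin z+O(1/z)$ as $z\to+\infty$, and square-integrability forces $C=0$.
\end{proof}

\section{Asymmetry classes and isospectral sets}

Fix $p\in L^2[0,1]$, with Dirichlet spectral sequence $(\mu_n)$, and let $M(p)$ be the set of all potentials in $L^2[0,1]$ with that spectral sequence. We show (1) that $q\in M(p)$ is determined by the numbers $\alpha_n(q)$, and (2) that these numbers can be prescribed freely in $\ell^2_1$. The theorem then follows from Lemma~\ref{lemma:sampling}.

\subsection{Uniqueness}\label{sec:unique}

\begin{lemma}\label{lemma:unique}
If $q_1,q_2\in M(p)$ and $\alpha_n(q_1)=\alpha_n(q_2)$ for all $n$, then $q_1=q_2$.
\end{lemma}

\begin{proof}
By \eqref{alpha}, the two potentials have the same $\rho_n$. Put $s_j=s(x,\lambda;q_j)$ and $t_j=-s(1-x,\lambda;\tilde q_j)$. Then $t_j$ is the solution for $q_j$ with $t_j(1)=0$ and $t_j'(1)=1$, so $s_j=\rho_nt_j$ when $\lambda=\mu_n$. For fixed $x$, the function
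\[
  F(\lambda)=s_1t_2-s_2t_1
\]
thus vanishes at every $\mu_n$. It is entire and real on $\RR$, and $F(z^2)=O(e^{|\Imag z|}/|z|^2)$ by \eqref{basic}. Hence $F\in\Ehalf$, and $F\equiv0$ by Lemma~\ref{lemma:sampling}.

Now take $\lambda=i$. Neither $s_j$ vanishes at a point $x\in(0,1]$, because the Dirichlet eigenvalues on $[0,x]$ are real. Differentiating $t_1/s_1=t_2/s_2$, and evaluating the Wronskians at $x=1$, gives $s_1(1)/s_1^2=s_2(1)/s_2^2$. So the continuous function $s_1/s_2$ is constant on $(0,1]$, and $q_1-i=s_1''/s_1=s_2''/s_2=q_2-i$ almost everywhere.
\end{proof}

\subsection{Existence}\label{sec:exist}

We first change a single $\alpha_n$ and compute the effect on the norm.

\begin{lemma}\label{lemma:step}
Let $q\in L^2[0,1]$, $n\in\NN$ and $\beta\in\RR$. There is $q_*\in L^2[0,1]$ such that $S(\cdot\,;q_*)=S(\cdot\,;q)$, $\alpha_n(q_*)=\beta$, $\alpha_m(q_*)=\alpha_m(q)$ for $m\ne n$, and
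\begin{equation}\label{cost}
  \|q_*\|^2\;\le\;\|q\|^2+\frac{4\beta^2}{|\dot S(\mu_n)|},
\end{equation}
where $S$ and $\mu_n$ are those of $q$.
\end{lemma}

\begin{proof}
Write $\mu,u,\rho$ for $\mu_n,u_n,\rho_n$. Let $\rho_*$ be the solution of $\frac12(\rho_*^{-1}-\rho_*)=\beta$ with the sign of $\rho$, and set
\[
  \gamma=\frac{\rho_*^{-1}-\rho^{-1}}{\dot S(\mu)},\qquad \theta(x)=1+\gamma\int_0^xu^2 .
\]
The function $\theta$ is monotone, and $\theta(1)=\rho/\rho_*>0$ by \eqref{norming}. So $\theta>0$ on $[0,1]$, and we may define
\[
  v=u/\theta,\qquad w=\theta'/\theta=\gamma uv,\qquad q_*=q-2w'.
\]
The functions $u,v,w$ have absolutely continuous derivatives and vanish at both endpoints. In particular $q_*\in L^2[0,1]$. Moreover $v'(0)=1$ and $v'(1)=\rho_*$. Since $u'v-uv'=\theta'v^2=\gamma u^2v^2$, we have
\begin{equation}\label{w}
  w'=\gamma(u'v+uv'),\qquad w^2=\gamma(u'v-uv').
\end{equation}

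\emph{The solutions for $q_*$.}
Differentiate $u=\theta v$ twice and divide by $\theta$. As $2wv'=(w'-w^2)v$ by \eqref{w}, this gives
\[
  (q-\mu)v=v''+2wv'+(w'+w^2)v=v''+2w'v .
\]
Thus $v''=(q_*-\mu)v$, and $v=s(\cdot,\mu;q_*)$. For arbitrary $\lambda$, put
\[
  y=s(\cdot,\lambda;q),\qquad I(x)=\int_0^xuy,\qquad Y=y-\gamma vI .
\]
Then $Y'=y'-wy-\gamma v'I$, and Green's identity reads $(\mu-\lambda)I=uy'-u'y$. Therefore
\begin{align*}
  Y''-(q_*-\lambda)Y&=w'y-wy'-\gamma uv'y+\gamma v\,(\mu-\lambda)I\\
  &=\big(w'-\gamma uv'-\gamma u'v\big)y=0 .
\end{align*}
Since $Y(0)=0$ and $Y'(0)=1$, we have $Y=s(\cdot,\lambda;q_*)$. Now $Y(1)=y(1)$, so $S$ is unchanged. If $\lambda=\mu_m$ with $m\neq n$, then $I(1)=0$ by orthogonality, so $Y'(1)=y'(1)$ and $\rho_m$ is unchanged. Finally $\rho_n(q_*)=v'(1)=\rho_*$. By \eqref{alpha}, the numbers $\alpha_m(q_*)$ are as claimed.

\emph{The norm of $q_*$.}
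The equations for $u$ and $v$ give $(u'v')'=(q-\mu)uv'+(q_*-\mu)u'v$. By \eqref{w},
\[
  2\gamma(u'v')'=(q-\mu)(w'-w^2)+(q_*-\mu)(w'+w^2)=(q+q_*)w'-2\mu w'-2w^2w' .
\]
Hence
\[
  q_*^2-q^2=-2(q+q_*)w'=-4\big(\gamma u'v'+\mu w+\tfrac13w^3\big)' ,
\]
and integration over $[0,1]$ yields
\begin{align*}
  \|q_*\|^2-\|q\|^2=4\gamma(1-\rho\rho_*)
  &=\frac{4}{\dot S(\mu)}\Big(\rho_*+\rho_*^{-1}-\rho-\rho^{-1}\Big)\\
  &=\frac{8}{|\dot S(\mu)|}\Big(\sqrt{1+\beta^2}-\sqrt{1+\alpha_n(q)^2}\Big).
\end{align*}
The last step uses \eqref{alpha} and the fact that $\rho$, $\rho_*$ and $\dot S(\mu)$ have the same sign. The final bracket is at most $\sqrt{1+\beta^2}-1\le\beta^2/2$, which gives \eqref{cost}.
\end{proof}

\begin{lemma}\label{lemma:exist}
For every $(\beta_n)\in\ell^2_1$ there is $q\in M(p)$ with $\alpha_n(q)=\beta_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $q_0=p$, and obtain $q_N$ from $q_{N-1}$ by Lemma~\ref{lemma:step} with $n=N$ and $\beta=\beta_N$. Every $q_N$ has the same function $S$ as $p$, and $\alpha_n(q_N)=\beta_n$ for $N\ge n$. By \eqref{cost} and \eqref{weights},
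\[
  \|q_N\|^2\le\|p\|^2+4\sum_{n=1}^\infty\frac{\beta_n^2}{|\dot S(\mu_n;p)|}<\infty .
\]
So a subsequence of $(q_N)$ converges weakly to some $q\in L^2[0,1]$.

Fix $\lambda\in\CC$. The functions $y_N=s(\cdot,\lambda;q_N)$ satisfy
\begin{equation}\label{volterra}
  y_N(x)=\int_0^xy_N',\qquad y_N'(x)=1+\int_0^x(q_N-\lambda)\,y_N .
\end{equation}
By Gronwall's inequality, $y_N$ and $y_N'$ are uniformly bounded. By the Arzel\`a--Ascoli theorem, $y_N$ converges uniformly to some $y$ along a further subsequence. Then $y_N'(x)\to1+\int_0^x(q-\lambda)y$ pointwise and boundedly. Passing to the limit in \eqref{volterra} shows that $y=s(\cdot,\lambda;q)$ and $y_N'(1)\to y'(1)$.

Since $y_N(1)=S(\lambda;p)$ for all $N$, and $\lambda$ was arbitrary, $S(\cdot\,;q)=S(\cdot\,;p)$. Thus $q\in M(p)$. For $\lambda=\mu_n$, the number $y_N'(1)=\rho_n(q_N)$ is the same for all $N\ge n$. Hence $\rho_n(q)=\rho_n(q_n)$, and so $\alpha_n(q)=\beta_n$.
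\end{proof}

\subsection{The bijection}\label{sec:bijection}

\begin{theorem}\label{thm:iso}
For every $p\in L^2[0,1]$, the map $q\mapsto a(\cdot\,;q)$ takes $M(p)$ bijectively onto $\Ehalf$.
\end{theorem}

\begin{proof}
The map has values in $\Ehalf$ by Proposition~\ref{prop:a}, and it is injective by Lemma~\ref{lemma:unique}. Let $\phi\in\Ehalf$. By Lemma~\ref{lemma:sampling}, $(\phi(\mu_n))\in\ell^2_1$, so Lemma~\ref{lemma:exist} provides $q\in M(p)$ with $a(\mu_n;q)=\phi(\mu_n)$ for all $n$. The difference $a(\cdot\,;q)-\phi$ lies in $\Ehalf$ and vanishes at every $\mu_n$. By Lemma~\ref{lemma:sampling} it is zero.
\end{proof}

Letting $p$ vary gives the theorem of Brown, Schmidt, Shipman and Wood.

\begin{theorem}\label{thm:main}
A function is the asymmetry function of a potential in $L^2[0,1]$ if and only if it belongs to $\Ehalf$. For every $\phi\in\Ehalf$ and every Dirichlet spectral sequence, exactly one $q\in L^2[0,1]$ has that spectral sequence and satisfies $a(\cdot\,;q)=\phi$.
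\end{theorem}

\begin{remark}
\begin{enumerate}
\item If the P\"oschel--Trubowitz parametrization of $M(p)$ is quoted, as it is in~\cite{BSSW}, then sections~\ref{sec:unique} and~\ref{sec:exist} can be omitted. The whole proof then consists of Proposition~\ref{prop:a}, Lemma~\ref{lemma:sampling} and the paragraph proving Theorem~\ref{thm:iso}.
\item The bijectivity in the interpolation theorem of~\cite{BSSW} is now a by-product. Evaluation at $(\mu_n)$ maps $\Ehalf$ injectively into $\ell^2_1$ by Lemma~\ref{lemma:sampling}, and onto $\ell^2_1$ by Lemma~\ref{lemma:exist} and Proposition~\ref{prop:a}.
\item The Dirichlet spectral sequences are known to be exactly the strictly increasing real sequences $n^2\pi^2+b+\sigma_n$ with $b\in\RR$ and $\sum\sigma_n^2<\infty$~\cite{PT}. As in~\cite{BSSW}, this makes the parameter set in Theorem~\ref{thm:main} explicit. The description is not used in the proof.
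\end{enumerate}
\end{remark}

\end{document}
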